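# Role of symmetry in the protected states of quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coin bias of a quantum walk on the $N$-cycle is allowed to fluctuate in time and, with arbitrary correlations, in space. Every operator conserved by the fluctuations is shown to be a linear combination of translations, reflections, sublattice parity, complex conjugation and their products. The largest quantum memory carried by one walker is determined exactly, and its dimension is 1, 2 or 4. The same symmetries determine the semisimple part of the Lie algebra generated by the noise, unless the noise has spatial period 4 or 8, where counterexamples exist. If every coin fluctuates independently, one walker protects no quantum information. In that case $m$ bosonic walkers protect a memory of dimension exactly $\lfloor m/2\rfloor+1$, provided that $N$ is even and the phase $\alpha$ of the coin is a multiple of $\pi/N$, and they protect none otherwise. Two walkers thus store a qubit which is immune to arbitrary variations of the bias in space and time.

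## 1 Introduction

A quantum system is useful as a memory if some part of it escapes the noise. Such parts are called decoherence-free subspaces or noiseless subsystems, and they are found from the algebra which the noise generates [1, 2]. The discrete-time quantum walk [3] is a natural setting for this problem, since its dynamics is controlled by a coin whose parameters can never be held perfectly constant.

The spectrum of the walk on a cycle with a general coin was obtained by Tregenna et al. [4]. Lehman [5] observed that at special values of a coin phase, up to four eigenstates do not depend on the bias of the coin. Their populations survive any temporal variation of the bias which is uniform in space, and he suggested using them as a memory. Another memory based on quantum walks was proposed in Ref. [6], and edge states on cycles were found numerically to tolerate moderate coin disorder [7]. Quillen [8] showed that a uniform Haar-random coin preserves the momentum distribution and the coherences between momenta which differ by $\pi$. The stationary states of two walkers have been studied for a different kind of noise, dynamical percolation [9].

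Time-dependent coins have also been treated as controls. The resulting Lie algebra is known when a general coin is varied uniformly [10] or independently at each site [11]. Closely related algebras arise for the transverse-field Ising ring, where they are known for uniform couplings [12, 13], independent couplings [14] and generic weights [15]. For globally controlled qubits, it has been asked whether breaking the spatial symmetries is enough to generate everything [16]. On general graphs it is not [17].

The purpose of this paper is to replace the list of protected eigenstates in Ref. [5] by a classification which holds for arbitrary spatial correlations of the bias. We find all conserved operators and the optimal memory of one walker. We then show that spatial symmetry determines the semisimple part of the Lie algebra, with no genericity assumption, for every spatial period except 4 and 8, and that both exceptions are real. This gives the optimal memory for any number of bosonic walkers when the noise has no spatial symmetry. The protection is stronger than in Ref. [5] in two ways: it preserves superpositions as well as populations, and it allows the bias to vary from site to site.

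The noise model is set up in Sec. 2 and the conserved operators are found in Sec. 3. One walker is treated in Sec. 4. The Lie algebra is derived in Sec. 5, and the two exceptions are given in Sec. 6. Several walkers are treated in Sec. 7, and Sec. 8 concludes.

## 2 Quantum walk with a fluctuating bias

The walk takes place on a cycle of $N\ge3$ sites. Each step is a coin flip followed by a shift, which moves coin state 0 to the left and coin state 1 to the right. In the parameterization of Ref. [5], the coin at site $x$ is

$$
F_x=e^{i\beta}\begin{pmatrix}\sqrt{R_x}\,e^{i\alpha}&\sqrt{1-R_x}\,e^{-i\beta}\\-\sqrt{1-R_x}\,e^{i\beta}&\sqrt{R_x}\,e^{-i\alpha}\end{pmatrix}
=e^{i\beta}e^{i(\alpha-\beta)\sigma_z/2}\,e^{\theta_xJ}\,e^{i(\alpha+\beta)\sigma_z/2},\tag{1}
$$

where $J=i\sigma_y$ is a real matrix and $\sqrt{R_x}=\cos\theta_x$ with $\theta_x\in[0,\pi/2]$. The phases $\alpha,\beta$ are fixed, and the bias profile $\theta=(\theta_x)$ may change at every step.

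We multiply the wave function at $x\in\mathbb Z$ by $e^{i\alpha x}e^{i(\alpha+\beta)\sigma_z/2}$ and drop the global phase $e^{i\beta}$ of each step. The Hilbert space and the step operator become

$$
\mathcal H=\{\psi:\mathbb Z\to\mathbb C^2\;:\;\psi(x+N)=e^{iN\alpha}\psi(x)\},\qquad U(\theta)=S\,e^{Y_\theta},\tag{2}
$$

$$
(S\psi)_0(x)=\psi_0(x+1),\qquad (S\psi)_1(x)=\psi_1(x-1),\qquad (Y_f\psi)(x)=f_xJ\psi(x).\tag{3}
$$

The operator $Y_1$ is also written as $J$. It satisfies $JS=S^{-1}J$. The phase $\alpha$ is called *resonant* if

$$
\alpha\in\frac{\pi}{\operatorname{lcm}(2,N)}\,\mathbb Z.\tag{4}
$$

For even $N$ this is the degeneracy condition of Refs. [4, 5], and for odd $N$ it is weaker.

At each step the profile is an unknown element of a set $\Theta\subset[0,\pi/2]^N$. We assume only that $\Theta$ is connected and contains an interval of uniform profiles of nonzero length. Let $W$ be its real linear span, regarded as a space of $N$-periodic functions on $\mathbb Z$. Every space $W$ containing the constants can occur. The noise of Ref. [5] has $W=\mathbb R\cdot1$, and independent coins have $W=\mathbb R^N$.

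The *period* $p$ is the least common period of the functions in $W$. An integer $a$ is a *mirror* if $f_{a-x}=f_x$ for all $f\in W$ and all $x$. It is a *site mirror* if $a$ is even and a *bond mirror* if $a$ is odd. If there are mirrors, they form one residue class modulo $p$.

The noise generates the real Lie algebra

$$
\mathfrak g=\operatorname{Lie}\{S^jY_fS^{-j}\;:\;j\in\mathbb Z,\ f\in W\}.\tag{5}
$$

Let $G$ be the closed group generated by $e^{\mathfrak g}$. Every evolution over $t$ steps lies in $S^tG$. Conversely, these evolutions are $\epsilon$-dense in $S^tG$ for any $\epsilon>0$ once $t$ is large. This is a variant of the reachability theorem of Ref. [11], and it is seen as follows.

Fix a uniform $\theta^0\in\Theta$ and put $U_0=U(\theta^0)$. The sets $E_t=\{U_0^{-t}U(\theta^t)\cdots U(\theta^1)\}\subset G$ increase with $t$ and satisfy $E_{n+s}=(U_0^{-n}E_sU_0^n)E_n$. Let $E$ be the closure of their union. Since $U_0^n\to I$ along a sequence $n\to\infty$, the set $E$ is a compact semigroup of unitaries, hence a group, and it is normalized by $U_0$. The set $\{f:e^{Y_f}\in E\}$ is a closed subgroup of $\mathbb R^N$ containing the connected set $\Theta-\theta^0$. Its identity component is a linear space, so it contains $W$. Thus $S$ also normalizes $E$, and $E=G$. Compactness gives the density statement.

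Consider now $m$ non-interacting bosonic walkers, which evolve by $U(\theta)^{\otimes m}$ on $\operatorname{Sym}^m\mathcal H$. A memory of dimension $D$ consists of an encoding channel from $\mathbb C^D$ and a decoding channel applied after $t$ steps. Both may depend on $t$, but not on the noise. Let $d_m$ be the largest $D$ for which perfect recovery is possible for every $t$ and every noise sequence.

Decompose $\operatorname{Sym}^m\mathcal H=\bigoplus_jV_j\otimes\mathbb C^{\mu_j}$ into inequivalent irreducible representations of $G$, and put $\mu=\max_j\mu_j$. A state stored in $\mathbb C^{\mu_j}$ is recovered by undoing $S^t$ and discarding $V_j$, as in Ref. [2]. Hence $d_m\ge\mu$.

For the converse, the density statement shows that the worst-case entanglement fidelity is at most its Haar average over $S^tG$, up to an error $o(1)$ which is uniform over all encodings and decodings. The Haar-averaged channel has Kraus operators of rank at most $\mu$. The same is then true of the Kraus operators $Z$ of the whole memory, whose fidelity is $D^{-2}\sum|\operatorname{Tr}Z|^2\le D^{-2}\mu\sum\operatorname{Tr}Z^\dagger Z=\mu/D$. Therefore

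$$
d_m=\max_j\mu_j,\qquad \text{worst-case fidelity}\le\frac{d_m}{D}+o(1)\quad(t\to\infty).\tag{6}
$$

A memory larger than $d_m$ thus fails even approximately.

## 3 Conserved operators

Four kinds of operators act on sequences $\psi:\mathbb Z\to\mathbb C^2$:

$$
\tau_a\psi(x)=\psi(x-a),\quad\rho_a\psi(x)=J\psi(a-x),\quad\Pi\psi(x)=(-1)^x\psi(x),\quad K\psi(x)=\overline{\psi(x)}.\tag{7}
$$

The parity $\Pi$ anticommutes with $S$, and the others commute with it. A *symmetry* is a product $\Pi^\eta\gamma K^\varepsilon$ which maps $\mathcal H$ to itself, where $\eta,\varepsilon\in\{0,1\}$ and $\gamma$ is either $\tau_a$ with $p\mid a$ or $\rho_a$ with $a$ a mirror. Every symmetry commutes with $\mathfrak g$.

The operator $\Pi$ multiplies the boundary phase $e^{iN\alpha}$ by $(-1)^N$, while $\rho_a$ and $K$ conjugate it. The symmetries are therefore generated, up to signs, by the following operators.

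| Operator | Present when |
|---|---|
| $\tau_p$ | always |
| $\Pi$ | $N$ is even |
| $\rho_aK$ | $a$ is a mirror |
| $\Pi^\eta K$ | $e^{2iN\alpha}=(-1)^{N\eta}$ |
| $\Pi^\eta\rho_a$ | $a$ is a mirror and $e^{2iN\alpha}=(-1)^{N\eta}$ |

The condition in the last two rows has a solution $\eta$ exactly when $\alpha$ is resonant.

Now let $X$ be any real-linear operator commuting with $\mathfrak g$. Its complex-linear and antilinear parts commute with $\mathfrak g$ separately, so we may assume that $X$ is of one of these types. It commutes with $J$ and with $SJS^{-1}=S^2J$, and hence with $S^2$. Commutation with $J$ means that

$$
(X\psi)(x)=\sum_{y\bmod N}\big[A(x,y)+B(x,y)J\big](K^\varepsilon\psi)(y),\tag{8}
$$

where the scalar kernels $A,B$ change only by a phase when $x$ or $y$ is shifted by $N$. Commutation with $S^2$ means that

$$
A(x+2,y+2)=A(x,y),\qquad B(x+2,y-2)=B(x,y).\tag{9}
$$

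Given Eq. (9), the operator $SXS^{-1}$ has the kernels $A(x+1,y+1)$ and $B(x+1,y-1)$.

Since $S$ normalizes $\mathfrak g$, both $X\pm SXS^{-1}$ commute with $\mathfrak g$. We may thus assume $SXS^{-1}=(-1)^\eta X$. Then each line $x-y\equiv a \pmod N$ in the support of $A$ contributes a multiple of $\Pi^\eta\tau_aK^\varepsilon$ to $X$. Each line $x+y\equiv a$ in the support of $B$ contributes a multiple of $\Pi^\eta\rho_aK^\varepsilon$. Each of these terms maps $\mathcal H$ to itself. Finally, $[Y_f,X]=0$ says that $f_x=f_y$ on both supports, so only periods and mirrors of $W$ occur. This proves the first result.

*For every $N$, $\alpha$ and $W$, the real-linear operators commuting with $\mathfrak g$ are exactly the complex linear combinations of the symmetries. The complex-linear ones are the combinations of the unitary symmetries.*

## 4 Protected states of one walker

A common eigenvector of all $U(\theta)$ must be an eigenvector of $J$ and of $S$. Since $JS=S^{-1}J$, its $S$-eigenvalue is $\pm1$, so it has the form $\psi(x)=(\pm1)^xv$ with $v$ an eigenvector of $J$. These are the protected eigenstates of Ref. [5], and that list is therefore complete. They are eigenvectors of $e^{Y_\theta}$ only for uniform $\theta$. Moreover, the two states with the same wavenumber acquire the unknown relative phase $2\sum_t\theta^t$, so their span does not store a qubit.

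The optimal memory follows from Eq. (6) and Sec. 3. By the double commutant theorem, $d_1$ is the largest dimension of an irreducible subspace for the unitary symmetries. Put $P=\operatorname{lcm}(2,p)$.

Let $N$ be even. The projectors on the two sublattices are $(I\pm\Pi)/2$. On one sublattice, the unitary symmetries which preserve it are generated up to signs by $\tau_P$ and, if $\alpha$ is resonant and a site mirror exists, by one reflection $\rho_a$. Without the reflection, the irreducible subspaces have dimension 1. With it, the relations $\rho_a\tau_P\rho_a^{-1}=\tau_P^{-1}$ and $\rho_a^2=-I$ allow dimensions 1 and 2. Dimension 2 occurs exactly when $\tau_P$ has an eigenvalue other than $\pm1$, and $\tau_P$ has the same spectrum on both sublattices. If some unitary symmetry exchanges the sublattices, every irreducible subspace has one such part on each sublattice, and the dimension is doubled.

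For odd $N$ the period $p$ is odd, and $\tau_p$ is a power of $\tau_P$ up to a phase. If mirrors exist, one of them is a site mirror. The same argument then applies on all of $\mathcal H$, with $\Pi^\eta\rho_a$ in place of $\rho_a$ and with no doubling. In all cases

$$
d_1=2^{u+v},\qquad u,v\in\{0,1\},\tag{10}
$$

where

- $u=1$ exactly when $N$ is even and either $p$ is odd, or $\alpha$ is resonant and a bond mirror exists;
- $v=1$ exactly when $\alpha$ is resonant, a site mirror exists, and $\tau_{2P}\ne I$ on $\mathcal H$.

Here $\tau_{2P}=I$ means that $N$ divides $2P$ and $P\alpha\in\pi\mathbb Z$.

For the uniform noise of Ref. [5] and $N\ne4$, Eq. (10) gives the following values of $d_1$.

| | $N$ even | $N$ odd |
|---|---|---|
| $\alpha$ resonant | 4 | 2 |
| $\alpha$ not resonant | 2 | 1 |

The four-dimensional memory is easy to describe. Take an allowed momentum $q\notin\frac\pi2\mathbb Z$ and a coin state $\chi$. The states $e^{iqx}\chi$ and $e^{-iqx}J\chi$, and their images under $\Pi$, all evolve by the same map $\chi\mapsto e^{iq\sigma_z}e^{\theta J}\chi$, up to a known sign. The label which distinguishes the four states is untouched. The factor of 2 due to $\Pi$ corresponds to the coherences found in Ref. [8].

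The Hadamard coin has $\alpha=3\pi/2$ and is resonant for every $N$. On an odd cycle it therefore protects a qubit, although its spectrum is non-degenerate.

## 5 Lie algebra of the fluctuations

For several walkers the commutant is not enough, and $\mathfrak g$ itself is needed. We regard $\mathcal H$ as a real Euclidean space. Let $\mathcal A$ be the real associative algebra generated by $\mathfrak g$. By Sec. 3 and the double commutant theorem, $\mathcal A$ consists of all complex-linear operators which commute with every symmetry. Its skew-adjoint elements form a Lie algebra $\mathfrak k$, the largest one allowed by the symmetries. This section proves that

$$
[\mathfrak k,\mathfrak k]\subset\mathfrak g\subset\mathfrak k\qquad\text{whenever }p\notin\{4,8\}.\tag{11}
$$

Equation (11) determines $\mathfrak g$ completely. Indeed, $S^2=-e^{\pi S^2J/2}e^{\pi J/2}$ acts trivially on $\mathfrak g/[\mathfrak g,\mathfrak g]$, so $\mathfrak g=[\mathfrak k,\mathfrak k]+\operatorname{span}\{Y_f,SY_fS^{-1}:f\in W\}$. The proof uses a block decomposition in the spirit of the Lie theory of associative rings with involution [18].

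**Blocks.** Let $\mathcal A_0$ be the real span of the operators $S^{2j}$ and $S^{2j}J$. Its skew-adjoint part lies in $\mathfrak g$, because $S^{2j}J=S^jJS^{-j}$ and $S^{2j}-S^{-2j}=[J,S^{2j}J]$. For $p=1$ this gives $\mathfrak g=\mathfrak k$. For $p=2$ the additional generators are $\pm\Pi S^{2j}J$, so $\mathcal A=\mathcal A_0+\Pi\mathcal A_0$ and again $\mathfrak g=\mathfrak k$. From now on we assume that $p$ does not divide 8.

Let $e_k\in\mathcal A_0$ be the spectral projectors of $S^2+S^{-2}$, and call their ranges *blocks*. If $S^2=\pm1$ on block $k$, then $e_k\mathcal A_0\cong\mathbb C$ and the block is called *complex*. Otherwise $e_k\mathcal A_0$ is the quaternion algebra $\mathbb H$, and the block is called *quaternionic*.

The operators $J_k=e_kJ$ lie in $\mathfrak g$. For $Z\in\mathfrak g$ and $k\ne l$,

$$
(\operatorname{ad}J_k)^2(\operatorname{ad}J_l)^2Z=e_kZe_l+e_lZe_k.\tag{12}
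$$

Put $M_{kl}=e_k\mathfrak ge_l$ for $k\ne l$, so that $M_{kl}^\dagger=M_{lk}$. By Eq. (12), $\hat a=a-a^\dagger$ lies in $\mathfrak g$ for every $a\in M_{kl}$. The block-diagonal part $Z_d$ of any $Z\in\mathfrak g$ then lies in $\mathfrak g$ as well. Taking commutators gives, for distinct $k,l,l'$,

$$
M_{kl}M_{ll'}\subset M_{kl'},\qquad\mathcal A_0M_{kl}\mathcal A_0\subset M_{kl},\qquad[Z_d,M_{kl}]\subset M_{kl}.\tag{13}
$$

The aim is to show that $M_{kl}=e_k\mathcal Ae_l$.

**Invariant subspaces.** Call a set of blocks *rich* if it has at least three elements, or if it contains blocks of both types. We claim that every nonzero $\mathfrak g$-invariant real subspace $V$ meets a rich set of blocks.

Let $a_0$ be a mirror if one exists, and zero otherwise. The operator

$$
(Q\psi)(x)=\exp\big[2\pi i(x-a_0/2)\sigma_z/p\big]\psi(x)
$$

commutes with all unitary symmetries. By Sec. 3 it commutes with the projector on $V+iV$, a subspace which meets the same blocks as $V$. Also $S^2Q=e^{4\pi i/p}QS^2$. The spectrum of $S^2$ on $V+iV$ therefore contains the vertices of a regular $n$-gon, where $n=p/\gcd(2,p)$.

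Since $p\nmid8$, either $n\ge5$ or $n=3$. In the first case the vertices have at least three distinct real parts. In the second case they have three distinct real parts, or they consist of $\pm1$ and a non-real conjugate pair. This proves the claim.

**The off-diagonal parts generate $\mathcal A$.** Let $\mathcal B\subset\mathcal A$ be the span of all products of elements of the spaces $M_{kl}$. It is closed under adjoints and under conjugation by $S$, and $[\mathfrak g,\mathcal B]\subset\mathcal B$ by Eq. (13). The common kernel of $\mathcal B$ is $\mathfrak g$-invariant, and $\mathfrak g$ is block-diagonal on it. If this kernel were nonzero, it would contain an invariant subspace inside one block, contrary to the previous claim. Hence $I\in\mathcal B$, and $\mathcal A_0\subset\mathcal B$ by Eq. (13).

To prove $\mathcal B=\mathcal A$, it suffices to show that the commutant $\mathcal C$ of $\mathcal B$ commutes with $\mathfrak g$. The space $\mathcal C$ is invariant under conjugation by $S$ and under $\operatorname{ad}Y_f$. The functions in $W$ which are not 8-periodic span $W$. It is therefore enough to fix one such $f$ and show that $[Y_f,\mathcal C]=0$.

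The linear and antilinear parts of $\mathcal C$ are complex vector spaces whose elements obey Eqs. (8) and (9). With $\Delta(x,y)=f_x-f_y$, the map $\operatorname{ad}Y_f$ acts as $(A,B)\mapsto(-\Delta B,\Delta A)$. It is diagonalizable with imaginary eigenvalues. Suppose that $X\in\mathcal C$ is an eigenvector with eigenvalue $i\omega\ne0$. Then $A$ and $B$ have the same support, and on it

$$
\Delta=\pm\omega,\qquad B/A=\Delta/(i\omega).
$$

By Eq. (9), the support is invariant under the lattice $\Lambda$ generated by $(2,2)$ and $(2,-2)$.

Let $(x,y)$ lie in the support. Equation (9) gives $A(x+4,y)A(x-4,y)=A(x,y+4)A(x,y-4)$, and the same identity for $B$. Dividing the two,

$$
\Delta(x+4,y)\,\Delta(x-4,y)=\Delta(x,y+4)\,\Delta(x,y-4).
$$

If $f_{x+4}\ne f_{x-4}$, the left side is $-\omega^2$, which forces $f_{y+4}\ne f_{y-4}$. The four differences $f_{x\pm4}-f_{y\pm4}$ then take at least three values. This is impossible, since all of them equal $\pm\omega$. Moving $(x,y)$ along $(2,2)$, we conclude that $f$ is 8-periodic on $x+2\mathbb Z$.

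Next, $SXS^{-1}\in\mathcal C$ has a nonzero $A$-kernel at every point of $(x-1,y-1)+\Lambda$. If $\Delta$ vanishes at all these points, then $f$ is 4-periodic on $x-1+2\mathbb Z$. Otherwise one of them lies in the support of an eigencomponent of $SXS^{-1}$ with nonzero eigenvalue, and the preceding paragraph shows that $f$ is 8-periodic on $x-1+2\mathbb Z$. In both cases $f$ is 8-periodic on all of $\mathbb Z$, a contradiction. Thus $\mathcal B=\mathcal A$.

**Two blocks of different type.** Let block $k$ be quaternionic and block $l$ complex, and write $M=M_{kl}$. We claim that

$$
MM^\dagger M\subset M.\tag{14}
$$

A complex block exists only if some allowed momentum lies in $\frac\pi2\mathbb Z$, which implies that $\alpha$ is resonant. The fixed points of the symmetry $\Pi^\eta K$ then form a $\mathfrak g$-invariant real form of $\mathcal H$. For even $N$ it splits into two sublattices. We call these one or two real spaces *sectors*. An element of $\mathcal A$ is determined by its action on them.

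The eigenvalues of $\tau_2$ are simple for each coin component, on $\mathcal H$ for odd $N$ and on each sublattice for even $N$. Hence blocks $l$ and $k$ have real dimensions 2 and 4 in each sector. Identify them with $\mathbb C$ and $\mathbb H$, so that $\mathcal A_0$ acts by left multiplication and $J$ acts as the unit $\mathbf i$.

By Eq. (13), $M=M_++\mathbf jM_+$, where $M_+$ consists of the elements commuting with $J$. In each sector an element $a\in M_+$ acts as $z\mapsto zv$ for some $v\in\mathbb H$. Direct multiplication gives

$$
e_k\big[[\hat a,\widehat{Ja}],\hat a\big]e_l=4Jaa^\dagger a.
$$

So $M_+$ is closed under $a\mapsto aa^\dagger a$, which replaces $v$ by $|v|^2v$.

If there are two sectors, write $a=(v,v')$. Suppose first that $|v|\ne|v'|$ for some $a$. Such elements span $M_+$, and for each of them $(v,0)$ is a linear combination of $a$ and $aa^\dagger a$. Then $M$ is the direct sum of its parts in the two sectors. Otherwise $v\mapsto v'$ is a left $\mathbb C$-linear isometry. It has the form $v'=\lambda v\nu$ with unit elements $\lambda\in\mathbb C$ and $\nu\in\mathbb H$. Changing the identifications in the second sector by right multiplications makes $v'=v$, and then $M$ acts identically in both sectors.

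It is thus enough to check Eq. (14) in one sector. There $M_+$ corresponds to $0$, $\mathbb Cv$ or $\mathbb H$. Accordingly, $M$ is zero, or $\{z\mapsto hzv:h\in\mathbb H\}$, or the space of all real-linear maps. The middle space consists of all maps which intertwine right multiplication by $\mathbf i$ with right multiplication by $v^{-1}\mathbf iv$. All three spaces satisfy Eq. (14).

**Products along paths.** A *path* is a sequence of blocks $k_0,\dots,k_s$ in which neighbours differ. It is rich if it visits a rich set. We claim that for a rich path with $k_0\ne k_s$,

$$
M_{k_0k_1}M_{k_1k_2}\cdots M_{k_{s-1}k_s}\subset M_{k_0k_s}.\tag{15}
$$

If the path visits only two blocks, this follows from Eq. (14) and its adjoint.

Otherwise, close the path into a polygon whose vertices are coloured by blocks. Adjacent vertices have different colours, and at least three colours occur. Such a polygon has a triangulation in which every triangle has three colours. If some colour occurs only once, take all diagonals from that vertex. If not, cut off a vertex whose two neighbours have different colours and use induction; such a vertex exists because the colours do not simply alternate. The triangulation specifies a bracketing of the product in which every multiplication is covered by the first rule of Eq. (13). This proves Eq. (15).

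Products along rich paths span a two-sided ideal of $\mathcal B=\mathcal A$. If this ideal were proper, it would annihilate an irreducible subspace $V$, since $\mathcal A$ is semisimple. But $V$ meets a rich set $\{k,l\}$ or $\{k,l,l'\}$. By irreducibility, $e_k\mathcal Ae_l$ or $e_k\mathcal Ae_l\mathcal Ae_{l'}$, respectively, acts nontrivially on $V$, and these spaces lie in the ideal. The ideal is therefore all of $\mathcal A$, and Eq. (15) gives $M_{kl}=e_k\mathcal Ae_l$.

It follows that $\mathfrak g$ contains every block-off-diagonal element of $\mathfrak k$. These elements generate an ideal of $\mathfrak k$, since the block-diagonal elements normalize them. The algebra $\mathcal A$ is a sum of matrix algebras over $\mathbb R$, $\mathbb C$ or $\mathbb H$, so $\mathfrak k$ is a sum of orthogonal, unitary and symplectic algebras. Each summand acts on an irreducible subspace meeting a rich set of blocks. That subspace has real dimension at least 6, so the derived algebra of the summand is simple. Each summand also contains a nonzero off-diagonal element, which is not central because it fails to commute with some $J_k$. The ideal thus contains all the simple factors, and Eq. (11) is proved.

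## 6 Exceptional periods

Equation (11) can fail for both excluded periods. In the two examples below $p=N$ and $e^{iN\alpha}=-1$, and there is no mirror. Hence $\mathfrak k=[\mathfrak k,\mathfrak k]=\mathfrak{so}(N)\oplus\mathfrak{so}(N)$, with one summand for each sublattice.

For $N=4$, let $W$ be spanned by $1$, $(-1)^x$ and $w=(1,1,-1,-1)$. Here $S^4=-I$, so the first two profiles generate the 6-dimensional skew-adjoint part of $\mathcal A_0+\Pi\mathcal A_0$. The operators $Y_w$ and $SY_wS^{-1}=w_{x+1}\tau_{-2}J$ commute with $J$, $\Pi$ and $S^2$. They square to $-I$ and anticommute with each other, so they generate $\mathfrak{su}(2)$. Thus $\dim\mathfrak g\le9$, whereas $\dim\mathfrak k=12$.

For $N=8$, let $W$ be spanned by $1$, $w=\delta_0-\delta_4$ and $w'=\delta_2-\delta_6$, where $\delta_x$ is the indicator of site $x$. Let $V\cong\mathbb R^8$ be the space of real wave functions on the even sublattice. It consists of two quaternionic blocks. The reflections $\rho_0$ and $\rho_4$ commute with $\mathcal A_0$, square to $-I$ and anticommute. We can therefore identify $V$ with $\mathbb H^2$, so that they act as right multiplications and $\mathcal A_0$ acts as the diagonal quaternionic matrices.

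On $V$ we have $Y_w=\rho_0h$ and $Y_{w'}=\rho_4(I-h)$, where $h$ projects on the sites 0 and 4. This projector commutes with both reflections, so it is a Hermitian quaternionic matrix. Both of its diagonal entries equal $1/2$, because $\tau_2$ preserves the blocks and conjugates $h$ into $I-h$.

Let $\mathfrak s$ be spanned by the skew-adjoint diagonal matrices and by the products $\rho H$. Here $\rho$ is right multiplication by an imaginary quaternion, and $H$ is Hermitian with equal diagonal entries. For two such matrices, $\{H,H'\}$ again has equal diagonal entries and $[H,H']$ is diagonal. The commutator of $H$ with a skew-adjoint diagonal matrix is Hermitian with zero diagonal. The identity

$$
2[\rho H,\rho'H']=[\rho,\rho']\{H,H'\}+\{\rho,\rho'\}[H,H']
$$

now shows that $\mathfrak s$ is a Lie algebra, of dimension $6+3\cdot5=21$.

This algebra contains $Y_w$ and $Y_{w'}$ and is normalized by $S^2$. The conjugates of $Y_w$ and $Y_{w'}$ by odd powers of $S$ vanish on $V$. Hence $\mathfrak g$ acts on $V$ inside $\mathfrak s$, which is smaller than the 28-dimensional algebra $\mathfrak{so}(8)$.

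## 7 Protected states of several walkers

Suppose now that the noise has no spatial symmetry, so that $p=N$ and there is no mirror. One asymmetric profile in addition to the uniform one is enough for this. Assume also that $N\notin\{4,8\}$ or that $W=\mathbb R^N$.

The symmetries are then products of scalars, $\Pi$ and $K$, as far as the table in Sec. 3 allows. The generators of $\mathfrak g$ are traceless on $\mathcal H$ and, for even $N$, on each sublattice. For $N\notin\{4,8\}$, Eq. (11) gives the following groups $G$, each factor acting in its defining representation.

| | $N$ even | $N$ odd |
|---|---|---|
| $\alpha$ resonant | $SO(N)\times SO(N)$ | $SO(2N)$ |
| $\alpha$ not resonant | $SU(N)\times SU(N)$ | $SU(2N)$ |

For $W=\mathbb R^N$ the first column also holds at $N=4$ and $8$. In that case $\mathfrak g$ is generated by $|x,0\rangle\langle y,1|-|y,1\rangle\langle x,0|$ for all integers $x\equiv y\pmod2$, where $|y+N,c\rangle=e^{-iN\alpha}|y,c\rangle$. At resonance these are real plane rotations which connect all basis states of a sublattice, so they generate $\mathfrak{so}(N)$ on each sublattice. Off resonance each pair of states also occurs with a non-real phase, and they generate $\mathfrak{su}(N)$.

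It remains to count multiplicities in $\operatorname{Sym}^m\mathcal H$. We use two standard facts [19]. Under $SU(n)$ with $n\ge2$, the spaces $\operatorname{Sym}^r\mathbb C^n$ are irreducible and pairwise inequivalent. Under $SO(n)$ with $n\ge3$, one has $\operatorname{Sym}^r\mathbb C^n=\bigoplus_{0\le j\le r/2}\mathcal P_{r-2j}$, where the spaces $\mathcal P_k$ of harmonic polynomials of degree $k$ are irreducible and pairwise inequivalent.

For odd $N$ these facts show directly that every multiplicity is 1. For even $N$,

$$
\operatorname{Sym}^m\mathcal H=\bigoplus_{r=0}^m\operatorname{Sym}^r\mathbb C^N\otimes\operatorname{Sym}^{m-r}\mathbb C^N,
$$

and this is also multiplicity-free under $SU(N)\times SU(N)$. Under $SO(N)\times SO(N)$, the representation $\mathcal P_k\otimes\mathcal P_l$ occurs once for each pair $j,j'\ge0$ with $k+l+2j+2j'=m$. The number of pairs is largest for $k+l\le1$. By Eq. (6),

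$$
d_m=\begin{cases}\lfloor m/2\rfloor+1&\text{if $N$ is even and }\alpha\in\frac\pi N\mathbb Z,\\[2pt]1&\text{otherwise.}\end{cases}\tag{16}
$$

The smallest memory uses two walkers. In the original basis of Eq. (1), its logical states are

$$
|\Omega_\eta\rangle=\frac1{\sqrt N}\sum_{x\equiv\eta\ (\mathrm{mod}\ 2)}e^{-2i\alpha x}\,|x,x\rangle\Big(e^{-i(\alpha+\beta)}|00\rangle+e^{i(\alpha+\beta)}|11\rangle\Big),\qquad\eta=0,1.\tag{17}
$$

In the basis of Eq. (2), this is the normalized sum of $|x,c\rangle\otimes|x,c\rangle$ over one sublattice. Such a sum does not depend on the choice of real orthonormal basis. At resonance $U(\theta)$ is real orthogonal and exchanges the sublattices. Restoring the global phase, one step therefore maps $|\Omega_\eta\rangle$ to $e^{2i\beta}|\Omega_{1-\eta}\rangle$ for every bias profile.

The states $|\Omega_0\rangle\pm|\Omega_1\rangle$ are thus eigenstates whose eigenvalues $\pm e^{2i\beta}$ do not depend on any of the $N$ biases. Every superposition of them returns after two steps, up to a global phase. The Hadamard coin has this protected qubit on every even cycle.

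## 8 Conclusions

The information which survives fluctuations of the coin bias is determined by the period of the noise, its mirrors, the parity of $N$ and the resonance of $\alpha$. For one walker the optimal memory is given by Eq. (10) in all cases. Under uniform noise it holds up to two qubits, whereas the pair of band-edge eigenstates at a given wavenumber preserves only populations.

Outside the periods 4 and 8, the noise generates the whole semisimple Lie algebra which its symmetries allow. For independently fluctuating coins, this leaves no memory for one walker and gives the exact value in Eq. (16) for any number of bosonic walkers. On an even cycle, the values of $\alpha$ at which the clean spectrum is degenerate are precisely those at which two such walkers can store a qubit.

All of these results assume that $\alpha$ and $\beta$ are fixed. The upper bounds also assume that the noise is connected and includes uniform fluctuations. For the periods 4 and 8 the conserved operators and the one-walker memory are fully determined, but we have not listed all the Lie algebras which can occur.
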